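\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\mI}{{\mathsf I}}
\newcommand{\mJ}{{\mathsf J}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Sharp estimates of the delay\\ of best matching Barenblatt profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second moment of a solution of a nonlinear diffusion equation may be compared with that of a Barenblatt solution shifted in time. We decide when an asymptotic shift exists and determine its size, up to constants depending only on the dimension and on the exponent. This is done for all initial data with finite second moment and for all exponents for which Barenblatt profiles have a second moment. For fast diffusion the shift always exists, and it is equivalent to a nonlinear functional of the tails of the initial datum. For the porous medium equation it exists if and only if a higher moment is finite and finitely many harmonic moments vanish, and it is then equivalent to that higher moment.
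\end{abstract}

{\small\noindent\emph{Keywords:} fast diffusion equation; porous medium equation; second moment; relative entropy; Barenblatt profiles; harmonic moments; delay}
\bigskip

Under the heat flow, two solutions with the same mass and the same initial second moment have equal second moments at all times. This is no longer true for
\begin{equation}\label{eq}
v_\tau=\Delta v^m\,,\qquad(\tau,x)\in\R^+\times\R^d\,,
\end{equation}
when $m\neq1$, and our purpose is to measure the discrepancy. The diffusion coefficient and the mass can be scaled out, so we assume that the initial datum $v_0$ is a probability density with finite second moment. Let
\[
p:=2+d\,(m-1)\,,\qquad\alpha:=1/p\,,\qquad R(\tau):=(\tau/\alpha)^\alpha\,.
\]
The Barenblatt solution is $v_\infty(\tau,x)=R^{-d}\,\B(x/R)$, where
\[
\B(y):=\Big(\frac{1-m}m\,V(y)\Big)_+^{\frac1{m-1}}\,,\qquad
V(y):=\begin{cases}\frac12\,(|y|^2+b^2)&\text{if }m<1\,,\\[2pt]\frac12\,(|y|^2-b^2)&\text{if }m>1\,,\end{cases}
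\]
and $b>0$ is fixed by $\int\B=1$. Its second moment is finite exactly when $m>d/(d+2)$. In this range we set
\[
\mI(\tau):=\int_{\R^d}|x|^2\,v(\tau,x)\,dx\,,\qquad\mJ(\tau):=\int_{\R^d}|x|^2\,v_\infty(\tau,x)\,dx=\mJ(1)\,\tau^{2\alpha}\,.
\]
The \emph{best matching} Barenblatt profile at time $\tau$ is $v_\infty(\Theta(\tau),\cdot)$, where $\mJ(\Theta(\tau))=\mI(\tau)$. With $\tau_0:=\Theta(0)$, the \emph{delay} is
\[
\delta:=\lim_{\tau\to+\infty}\big(\tau+\tau_0-\Theta(\tau)\big)\,.
\]
A real number $\delta$ is this limit if and only if
\begin{equation}\label{delay}
\mI(\tau)=\mJ(\tau+\tau_0-\delta)+o(\tau^{2\alpha-1})\quad\text{as}\quad\tau\to+\infty\,.
\end{equation}

J.~Dolbeault and G.~Toscani proved in \cite{DT1} that, if $(d-1)/d<m<1$, then \eqref{delay} holds with $\delta\ge0$, and that $\delta$ vanishes only for a Barenblatt profile. We treat the whole range of exponents and estimate the \emph{time shift} $\tau_0-\delta$ from both sides. Throughout, $c$ and $C$ are positive constants depending only on $d$ and $m$, and $X\asymp Y$ means $c\,Y\le X\le C\,Y$.

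\begin{theorem}\label{Thm:Main}
Let $d\ge1$, $m>d/(d+2)$, $m\neq1$, and let $v$ solve \eqref{eq} with a probability density $v_0$ of finite second moment as initial datum. Then $\delta$ exists in $[-\infty,\tau_0)$, and $\delta=0$ if and only if $v_0=v_\infty(\tau_0,\cdot)$.
\begin{enumerate}
\item[\rm(i)] If $m<1$, then $0\le\delta<\tau_0$ and, with $\theta:=1-\alpha\,d\,(1-m)^2$,
\begin{equation}\label{mainFD}
\tau_0-\delta\;\asymp\;\inf_{x_0\in\R^d}\int_0^{+\infty}\Big(\int_{|x-x_0|>r}v_0\,dx\Big)^{\theta}\,r^{p-1}\,dr\,.
\end{equation}
The supremum of $\delta/\tau_0$ is $1$, even among radial data.
\item[\rm(ii)] If $m>1$, then $\delta\le0$. The delay is finite if and only if
\begin{equation}\label{cond}
\int_{\R^d}|x|^p\,v_0\,dx<\infty\qquad\text{and}\qquad\int_{\R^d}H\,v_0\,dx=0
\end{equation}
for every homogeneous harmonic polynomial $H$ with $1\le\deg H\le p/2$. In that case
\begin{equation}\label{mainPM}
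\tau_0-\delta\;\asymp\;\int_{\R^d}|x|^p\,v_0\,dx\,.
\end{equation}
\end{enumerate}
\end{theorem}

If $d=1$, or if $1<m<1+2/d$, the condition on harmonic moments only says that $v_0$ is centered. From $m=1+2/d$ on, the covariance matrix also has to be isotropic. When the moment of order $p$ is finite but a harmonic moment in \eqref{cond} does not vanish, we also find the order at which $\Theta(\tau)-\tau$ diverges: see Section~\ref{Sec:End}. For instance, if $d=m=2$ and $v_0$ is smooth, compactly supported and centered, with an anisotropic covariance, then $\Theta(\tau)-\tau$ grows like $\log\tau$.

\medskip The closest earlier work, besides \cite{DT1}, is its sequel \cite{DT2}. There $\Theta(\tau)-\tau$ is shown to be monotone for $m\ge(d-1)/d$, porous medium exponents included, and $|\delta|$ is bounded from below for $m>(d-1)/d$. Whether $\delta$ is finite for $m>1$ is not decided. Our proof of the sign of $\delta$ and of the equality case is the argument of \cite{DT2}. The new statements are \eqref{mainFD}, \eqref{cond} and \eqref{mainPM}. The leading order $\mI\sim\mJ$ for $m>1$ is due to G.~Toscani \cite{Tos}.

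Time shifts also occur in the theory of higher order asymptotics. For $m<1$, rates of order $1/\tau$ were obtained by J.A.~Carrillo and J.L.~V\'azquez for radial solutions \cite{CV}, and by Y.J.~Kim and R.J.~McCann under conditions on tails and moments \cite{KM}. The spectrum of the linearized equation \cite{DM} yields sharp rates and expansions \cite{BBDGV,BDGV,DKM}. These results rely on convergence in relative error, which holds only for data whose tails are not heavier than those of Barenblatt profiles \cite{BS}. We apply such estimates to truncations of $v_0$ and sum the contributions of the successive layers of mass.

For $m>1$, fine asymptotics of compactly supported solutions go back to \cite{V83,Ang} in dimension one. In higher dimensions C.~Seis computed the spectrum \cite{S1} and obtained expansions for solutions whose pressure is close in Lipschitz norm to the Barenblatt pressure \cite{S2}; see also \cite{KKV}. In \cite{S2}, harmonic moments of degree one and two are already used to remove slow modes. General data with finite moments are outside this framework. We replace the regularity theory of the free boundary by an entropy -- entropy production inequality whose constant is arbitrarily large, up to a tail term and finitely many moments (Lemma~\ref{Lem:EEP}).

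\section{Second moment, relative entropy and time shift}\label{Sec1}

\subsection{Known results}

For the following facts we refer to \cite{V06,V07,HP}. A nonnegative integrable datum gives rise to a unique solution $v\in C([0,+\infty);\mathrm L^1)$. The flow preserves mass and order, and is a contraction in $\mathrm L^1$. If the mass is at most $1$, then $v\le C\,\tau^{-d\alpha}$. Bounded solutions obey interior H\"older estimates, and nontrivial solutions are smooth and positive for $\tau>0$ if $m<1$. The equation and the mass are invariant under the scaling $v\mapsto\lambda^d\,v(\lambda^p\tau,\lambda x)$, which multiplies $\tau_0$, $\delta$ and the right-hand sides of \eqref{mainFD} and \eqref{mainPM} by $\lambda^{-p}$.

We also use the \emph{concentration comparison} theorem \cite{V05,V06}. Let $v^*$ be the symmetric decreasing rearrangement of $v$, let $B_r$ be the centered ball of radius $r$, and let $z$ be a radially nonincreasing solution. If
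\begin{equation}\label{conc}
\int_{B_r}v^*(\tau)\le\int_{B_r}z(\tau)\qquad\forall\,r>0
\end{equation}
holds at some time, then it holds at all later times. With $z=v_\infty$, it holds for all $\tau>0$. For solutions of mass $1$, \eqref{conc} implies $\mI\ge\int|x|^2z$, since $\mI=\int_0^\infty2\,r\,(1-\int_{B_r}v)\,dr$.

Moments are propagated. If $m>1$ and $q\ge2$, the bounded functions $\varphi_n=\big((1+|x|^2)^{-1}+1/n\big)^{-q/2}$ satisfy $|\Delta\varphi_n|\le C_q\,\varphi_n$, and $v^{m-1}\le C\,\tau^{2\alpha-1}$. Gronwall's lemma gives
\begin{equation}\label{moments}
\int(1+|x|^2)^{q/2}\,v(\tau)\le e^{C_q\tau^{2\alpha}}\int(1+|x|^2)^{q/2}\,v_0\,.
\end{equation}
If $d/(d+2)<m<1$, take $\varphi_n=(1+|x|^2)\,\chi(x/n)^k$, with $\chi$ a cut-off function and $k\ge2/(1-m)$. Then $|\Delta\varphi_n|\le C\,\varphi_n^m\,(1+|x|^2)^{-m}$, so that $\frac d{d\tau}\int\varphi_nv\le C\,(\int\varphi_nv)^m$ by H\"older's inequality. On bounded time intervals, $\mI$ is therefore bounded in terms of $\mI(0)$. So is $\int v^m$, because H\"older's inequality and scaling give, for $w\ge0$,
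\begin{equation}\label{holder}
\int w^m\le C\,\Big(\int w\Big)^{\frac p2-(1-m)}\Big(\int|x|^2\,w\Big)^{1-\frac p2}\,.
\end{equation}
These bounds allow us to remove cut-offs in the moment identities below. In particular $\mI'=2\,d\int v^m$, and the center of mass is conserved.

\subsection{An identity for moments}

Write $v(\tau,x)=R^{-d}\,u(t,y)$ with $y=x/R(\tau)$ and $t=\log R(\tau)$. Thus $\tau=\alpha\,e^{pt}$ and
\[
u_t=\Delta u^m+\nabla\cdot(y\,u)\,.
\]
The relative entropy and the relative Fisher information are $\F[u]:=\int f$ and $\J[u]:=\int u\,|\nabla\xi|^2$, where
\[
f:=\frac{u^m}{m-1}+V\,u+\B^m\,,\qquad\xi:=\frac{\partial f}{\partial u}=\frac m{m-1}\,u^{m-1}+V\,,
\]
and $u\,\nabla\xi$ is understood as $\nabla u^m+y\,u$. As a function of $u\ge0$, $f$ is strictly convex, and its minimum $0$ is attained at $u=\B$. In the sense of distributions in time,
\begin{equation}\label{diss}
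\frac d{dt}\F\le-\,\J\,.
\end{equation}
For $m>1$, both \eqref{diss} and the inequality $\J\ge2\,\F$ are classical \cite{CT,Otto,DD}. For $m<1$, we need \eqref{diss} only when $u/\B$ is bounded from above and from below. It then follows from an integration by parts, as the cut-off error $\int u\,\xi^2\,|\nabla\chi(\cdot/n)|^2$ is controlled by the tail of $\int|y|^2\,\B$.

Since $u^m-\B^m=(m-1)\,\big(f-V\,(u-\B)\big)$, any test function $\varphi$ satisfies the exact identity
\begin{equation}\label{identity}
\frac d{dt}\int\varphi\,(u-\B)=-\int(u-\B)\,\mathcal L\varphi+(m-1)\int f\,\Delta\varphi\,,
\end{equation}
where $\mathcal L:=(m-1)\,V\Delta+y\cdot\nabla$. Note that $\mathcal L|y|^2-p\,|y|^2$ is constant. With $K_*:=\int|y|^2\,\B$ and
\[
S(\tau):=\frac{\mI(\tau)-\mJ(\tau)}{\mJ'(\tau)}=\frac{e^{pt}}{2\,K_*}\int|y|^2\,(u-\B)\,,
\]
the choice $\varphi=|y|^2$ gives
\begin{equation}\label{S}
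\frac{dS}{d\tau}=\frac{p-2}{K_*}\,\F[u]\,.
\end{equation}
If $m<1$, then $S$ is nonincreasing, and it is nonnegative by \eqref{conc}. If $m>1$, then $S$ is nondecreasing and $S(0_+)=0$. In both cases $S$ has a limit $T\in[0,+\infty]$. From
\begin{equation}\label{Theta}
\Theta(\tau)=\tau\,\big(1+2\,\alpha\,S(\tau)/\tau\big)^{p/2}
\end{equation}
we deduce that $\delta$ exists and that
\[
\tau_0-\delta=T:=\lim_{\tau\to+\infty}S(\tau)\,.
\]

The sign of $\delta$ is found as in \cite{DT2}. The function $\tilde u:=R(\Theta)^d\,v(\tau,R(\Theta)\,\cdot)$ has the same mass and second moment as $\B$. Hence
\[
\Theta'=\frac{\int\tilde u^m}{\int\B^m}=1+(m-1)\,\frac{\F[\tilde u]}{\int\B^m}\,,
\]
and $(1-m)\,\delta\ge0$. Equality holds if and only if $v(\tau,\cdot)=v_\infty(\tau+\tau_0,\cdot)$ for almost every $\tau$, that is, $v_0=v_\infty(\tau_0,\cdot)$. It remains to estimate $T$.

\section{The fast diffusion case}\label{Sec2}

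In this section $d/(d+2)<m<1$. We set
\[
\gamma:=2\,\alpha-1=\alpha\,d\,(1-m)>0\,,\qquad\nu:=1-2\,\alpha\,(1-m)\in(0,1)\,,
\]
so that $\theta=\nu+1-m$. A translation of $v_0$ changes $\mI$ by a constant. Since $\mJ'\to+\infty$, it leaves $T$ unchanged.

We shall also meet solutions of mass $M\in[\frac12,1]$, for which we define
\[
S:=(\mI-M^\nu\mJ)/\mJ'\,,\qquad T:=\lim_{\tau\to+\infty}S(\tau)\,.
\]
The function $\tilde v(\tau,x)=M^{-1}v(M^{1-m}\tau,x)$ is a solution of mass $1$, and $S(\tau)=M^\theta\,\tilde S(M^{m-1}\tau)$. Hence $S$ is still nonnegative and nonincreasing.

\subsection{Bounds on the pressure}

The pressure $P:=\frac m{1-m}\,v^{m-1}$ solves $P_\tau=(1-m)\,P\,\Delta P-|\nabla P|^2$. The Barenblatt solutions of arbitrary mass have the pressures
\[
q\,\tau^\gamma+\frac{\alpha\,|x|^2}{2\,\tau}\,,\qquad q>0\,.
\]
The Aronson--B\'enilan estimate $\Delta P\le d\,\alpha/\tau$ of \cite{AB} shows that $\tilde P:=\tau^{-\gamma}P$ satisfies $\tilde P_\tau+\tau^\gamma\,|\nabla\tilde P|^2\le0$. Integrating along a segment, with a speed proportional to $\tau^\gamma$, we recover the Harnack inequality of G.~Auchmuty and D.~Bao \cite{AuB}: for $0<s<\tau$,
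\begin{equation}\label{harnack}
\tau^{-\gamma}\,P(\tau,x)\le s^{-\gamma}\,P(s,x_0)+\frac{\alpha\,|x-x_0|^2}{2\,(\tau^{2\alpha}-s^{2\alpha})}\,.
\end{equation}
In the other direction, M.A.~Herrero and M.~Pierre \cite{HP} proved that, for any $r>0$,
\begin{equation}\label{local}
v(\tau,x)\le C\,\tau^{-d\alpha}\,\Big(\int_{x+B_r}v_0\Big)^{2\alpha}+C\,\Big(\frac\tau{r^2}\Big)^{\frac1{1-m}}\,.
\end{equation}
The next lemma is a form of the global Harnack principle of \cite{BV,BS}. We include a proof because the coefficient of $|x|^2$ and the uniformity of the constants both matter.

\begin{lemma}\label{Lem:GHP}
Assume that $v_0$ has mass $M\in[\frac12,1]$ and that, for some $A>0$,
\begin{equation}\label{tail}
\int_{|x|>r}v_0\le2\,\big(A/r^p\big)^{\frac1{1-m}}\qquad\forall\,r>0\,.
\end{equation}
Then, for $\tau\ge A$,
\[
c\,\tau^\gamma+\frac{\alpha\,|x|^2}{2\,(\tau+C\,A)}\le P(\tau,x)\le C\,\tau^\gamma+\Big(1+\frac{C\,A}\tau\Big)\,\frac{\alpha\,|x|^2}{2\,\tau}\,.
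\]
\end{lemma}

\begin{proof}
By scaling, let $A=1$. The bound $v(1,\cdot)\le C$ and \eqref{local} with $r=|x|/2$ give $P(1,x)\ge c\,(1+|x|^2)$. At $\tau=1$, $P$ therefore lies above the solution $q\,(\tau+C)^\gamma+\frac{\alpha\,|x|^2}{2\,(\tau+C)}$, if $C$ is large and then $q$ is small. The lower bound follows by comparison.

Since $p/(1-m)>2$, \eqref{tail} gives $\mI(0)\le C$, and so $\mI(\frac12)\le C$. Hence there is a point $x_0$ with $|x_0|\le C$ and $v(\frac12,x_0)\ge c$. The upper bound follows from \eqref{harnack} with $s=\frac12$ and from $|x-x_0|^2\le(1+1/\tau)\,|x|^2+(1+\tau)\,|x_0|^2$.
\end{proof}

\subsection{A uniform rate for the time shift}

Let $d\pi:=\frac1m\,\B^{2-m}\,dy$. With our normalization and in our range of exponents, the Hardy--Poincar\'e inequality of \cite[Theorem~2]{BDGV} reads
\[
\min\{1,p\}\int|\xi-\bar\xi\,|^2\,d\pi\le\int\B\,|\nabla\xi|^2\qquad\forall\,\xi\in\mathrm L^2(d\pi)\,,
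\]
where $\bar\xi$ is the average of $\xi$ for $d\pi$. We use it as in \cite{BBDGV}. If $|u/\B-1|\le\sigma$ with $\sigma$ small, then
\[
(u-\B)\,dy=(1+O(\sigma))\,\xi\,d\pi\,,\qquad f\,dy=\tfrac12\,(1+O(\sigma))\,\xi^2\,d\pi\,.
\]
If moreover $\int u=1$, then $|\bar\xi|\le C\,\sigma\,\|\xi\|_{\mathrm L^2(d\pi)}$, whence $\J\ge(2\min\{1,p\}-C\,\sigma)\,\F$. As $p<2$, there are $\sigma_0$, $\varepsilon\in(0,1)$ such that $|u/\B-1|\le\sigma_0$ implies $\J\ge(1+\varepsilon)\,p\,\F$.

If a solution satisfies $|u/\B-1|\le\sigma_0$ for all $\tau\ge\tau_1$, then $\tau^{1+\varepsilon}\F$ is nonincreasing by \eqref{diss}, and \eqref{S} gives
\begin{equation}\label{loss}
S(\tau)-T\le C\,\tau_1\,(\tau_1/\tau)^\varepsilon\;\F|_{\tau=\tau_1}\qquad\forall\,\tau\ge\tau_1\,.
\end{equation}

\begin{lemma}\label{Lem:Rate}
Under the assumptions of Lemma~\ref{Lem:GHP},
\[
0\le S(\tau)-T\le C\,(A/\tau)^\varepsilon\,S(A)\qquad\forall\,\tau\ge A\,.
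\]
\end{lemma}

\begin{proof}
The datum $v_0/M$ satisfies \eqref{tail} with $M^{m-1}A$ in place of $A$. Passing to $\tilde v$ and scaling, we may assume that $M=A=1$. Then $S(1)\le C$, and Lemma~\ref{Lem:GHP} reads
\[
c+\frac{|y|^2}{2\,(1+C/\tau)}\le\frac m{1-m}\,u^{m-1}\le C+(1+C/\tau)\,\frac{|y|^2}2\qquad\forall\,\tau\ge1\,.
\]
Since $\F$ is nonincreasing and $S\ge0$, \eqref{S} yields $\F\le C\,S(1)/(\tau-1)$.

There is a $\varrho=\varrho(d,m)$ such that $|u/\B-1|\le\sigma_0$ if $|y|\ge\varrho$ and $\tau\ge\varrho$. On $B_\varrho$ and for $\tau\ge2$, $u$ is uniformly H\"older continuous and $f\ge c\,(u-\B)^2$. By interpolation, $u\to\B$ uniformly on $B_\varrho$, at a rate depending only on $d$ and $m$. Hence \eqref{loss} applies with some $\tau_1=\tau_1(d,m)\ge2$, which proves the claim for $\tau\ge\tau_1$. For $1\le\tau\le\tau_1$, we use $S(\tau)-T\le S(1)$.
\end{proof}

\subsection{A small time shift forces concentration}

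\begin{lemma}\label{Lem:Conc}
For any $\varrho$, $\beta>0$ there is a $T_*=T_*(d,m,\varrho,\beta)>0$ with the following property. If $v_0$ has mass $1$ and $T<T_*$, then some ball of radius $\varrho$ carries a mass of $v_0$ larger than $1-\beta$.
\end{lemma}

\begin{proof}
We first show that for each $\sigma\in(0,1)$ there is a $c_\sigma>0$ such that, for all $s>0$,
\begin{equation}\label{sup}
\|v(s,\cdot)\|_\infty\le(1-\sigma)\,v_\infty(s,0)\quad\Longrightarrow\quad T\ge c_\sigma\,s\,.
\end{equation}
By scaling, let $s=\alpha$, so that $v_\infty(s,\cdot)=\B$. Choose $r_\sigma$ such that $\B\ge(1-\frac\sigma2)\,\B(0)$ on $B_{r_\sigma}$. Then $\int_{B_r}(\B-v^*(s))$ is nonnegative for all $r$, and it is at least $\frac\sigma2\,\B(0)\,|B_r|$ if $r\le r_\sigma$. Fix a smooth radial function $\zeta\ge0$, $\zeta\not\equiv0$, supported in $\{r_\sigma/2<|y|<r_\sigma\}$. Let $z$ be the solution of \eqref{eq} for $\tau\ge\alpha$ with
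\[
z(\alpha,\cdot)=\B-\eta\,\nabla\cdot(y\,\zeta)\,.
\]
If $\eta>0$ is small, depending only on $d$, $m$ and $\sigma$, this is a radially decreasing probability density, and \eqref{conc} holds at $\tau=\alpha$. Hence $T\ge T_z$, where the subscript refers to the solution $z$.

In self-similar variables, $z$ stays between the two stationary solutions with pressures $V\pm C_\sigma\,\eta$. For small $\eta$, \eqref{loss} thus applies to $z$ with $\tau_1=\alpha$. At that time $S_z=\eta\,K_*^{-1}\int|y|^2\,\zeta$ and $\F=O(\eta^2)$. Therefore $T_z>0$ for a small fixed $\eta$, which proves \eqref{sup}.

Now let $\tau>0$ and define $s\in(0,\tau)$ by $1-(s/\tau)^{2\alpha}=(1-\sigma)^{1-m}$. If $T<c_\sigma\,s$, there is a point $x_0$ with $v(s,x_0)>(1-\sigma)\,v_\infty(s,0)$, and \eqref{harnack} gives
\[
v(\tau,x)\ge(1-\sigma)\,v_\infty(\tau,x-x_0)\qquad\forall\,x\in\R^d\,.
\]
Let $0\le\chi\le1$ be smooth, supported in $B_\varrho$ and equal to $1$ on $B_{\varrho/2}$. By \eqref{eq} and H\"older's inequality,
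\[
\int\chi(x-x_0)\,v_0\,dx\ge(1-\sigma)\int_{B_{\varrho/2}}v_\infty(\tau)-\tau\,\|\Delta\chi\|_{\mathrm L^{1/(1-m)}}\,.
\]
The right-hand side exceeds $1-\beta$ if $\sigma$ and $\tau$ are small. We then take $T_*=c_\sigma\,s$.
\end{proof}

\subsection{Layers of mass}

Let $\mu(r):=\int_{|x|>r}v_0$. Set $r_0=0$ and, for $k\ge1$, choose $r_k$ with $\mu(r_k)=2^{-k}$. Let
\[
s_k:=2^{-k(1-m)}\,r_k^p\,.
\]
Up to a constant, this is the time needed by $v_\infty$ to send a mass $2^{-k}$ beyond the radius $r_k$. We have
\begin{equation}\label{Sigma}
\int_0^\infty\mu^\theta\,r^{p-1}\,dr\asymp\sum_{k\ge1}2^{-k\theta}\,r_k^p=\sum_{k\ge1}2^{-k\nu}\,s_k=:\Sigma\,.
\end{equation}
Moreover $2^{-k\nu}s_k^{2\alpha}=2^{-k}r_k^2$ and $\sum2^{-k}r_k^2\le2\,\mI(0)$. As $2\,\alpha>1$, $\Sigma$ is finite, and by scaling we may assume that $\Sigma=1$. The nondecreasing sequence $A_k:=1+\max_{j\le k}s_j$ then satisfies
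\begin{equation}\label{Ak}
A_k\le2^{1+k\nu}\,,\qquad\sum_{k\ge1}2^{-k\nu}A_k\le C\,,\qquad\sum_{k\ge1}2^{-k\nu}A_k^{2\alpha}<\infty\,,
\end{equation}
as one sees, for the two series, by bounding the maximum by a sum.

Let $v^{(k)}$ be the solution with datum $v_0\,\mathbf 1_{B_{r_k}}$, of mass $M_k=1-2^{-k}$. For $k\ge1$, let $P_k$, $S_k$, $T_k$ be the associated quantities. This datum satisfies \eqref{tail} with $A=A_k$. Indeed, if $r_{j-1}\le r<r_j$ with $j\le k$, then $\mu(r)\le2^{1-j}=2\,(s_j/r_j^p)^{1/(1-m)}$.

The \emph{layer} $w_k:=v^{(k)}-v^{(k-1)}$ is nonnegative, has mass $2^{-k}$, and $v=\sum_{k\ge1}w_k$. Its second moment $X_k$ satisfies
\[
0\le X_k'=2\,d\int\big((v^{(k)})^m-(v^{(k-1)})^m\big)\le2\,d\int w_k^m\,.
\]
By \eqref{holder}, $(X_k^{p/2})'\le C\,2^{-k\nu p/2}$. Since $2^{-k}r_{k-1}^2\le X_k(0)\le2^{-k}r_k^2$, we get
\begin{equation}\label{early}
c\,2^{-k\nu}\,s_{k-1}^{2\alpha}\le X_k(\tau)\le C\,2^{-k\nu}A_k^{2\alpha}\qquad\forall\,\tau\le A_k\,.
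\end{equation}
For $k\ge2$, concavity gives
\[
(1-m)\,P_k\,w_k\le(v^{(k)})^m-(v^{(k-1)})^m\le(1-m)\,P_{k-1}\,w_k\,.
\]
Lemma~\ref{Lem:GHP} applies to both pressures with $A=A_k$. For $\tau\ge A_k$ it shows that
\[
\frac\gamma{\tau+C\,A_k}\,X_k\le X_k'\le\frac\gamma\tau\,\Big(1+\frac{C\,A_k}\tau\Big)\,X_k+C\,2^{-k}\,\tau^\gamma\,.
\]
We integrate from $A_k$, use \eqref{early}, and recall that $\mJ'$ is a multiple of $\tau^\gamma$. For $k\ge2$ this gives
\begin{equation}\label{late}
c\,2^{-k\nu}\,s_{k-1}^{2\alpha}\,A_k^{-\gamma}\le\frac{X_k(\tau)}{\mJ'(\tau)}\le C\,\big(2^{-k\nu}A_k+2^{-k}\,\tau\big)\qquad\forall\,\tau\ge A_k\,.
\end{equation}
Finally, by the definition of $S_k$,
\begin{equation}\label{step}
S_k-S_{k-1}=\frac{X_k}{\mJ'}-\frac\tau{2\,\alpha}\,\big(M_k^\nu-M_{k-1}^\nu\big)\,,\qquad0\le M_k^\nu-M_{k-1}^\nu\le C\,2^{-k}\,.
\end{equation}

\subsection{Proof of Theorem~\ref{Thm:Main}\,(i)}

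\emph{The upper bound.} By \eqref{early}, $S_1(A_1)\le C$. Since $S_{k-1}$ is nonincreasing, \eqref{late} and \eqref{step} give
\[
S_k(A_k)\le S_{k-1}(A_{k-1})+C\,2^{-k\nu}A_k\,.
\]
Hence $T_k\le S_k(A_k)\le C$ for all $k$, by \eqref{Ak}.

Let $\hat\tau_k:=2^{1+k(1+\nu)/2}\ge A_k$. Both $A_k/\hat\tau_k$ and $2^{-k}\hat\tau_k$ are $O(2^{-k(1-\nu)/2})$. With $\omega:=\varepsilon\,(1-\nu)/2$, Lemma~\ref{Lem:Rate} gives
\begin{equation}\label{match}
|S_k(\hat\tau_k)-T_k|+|S_{k-1}(\hat\tau_k)-T_{k-1}|\le C\,2^{-\omega k}\,.
\end{equation}
We sum \eqref{step} over the indices $j>k$, using \eqref{early} if $\hat\tau_k\le A_j$ and \eqref{late} otherwise. Since $\hat\tau_k\ge1$ and $A_j\ge1$,
\[
|S(\hat\tau_k)-S_k(\hat\tau_k)|\le C\sum_{j>k}\big(2^{-j\nu}A_j^{2\alpha}+2^{-j}\,\hat\tau_k\big)\,,
\]
which tends to $0$ by \eqref{Ak}. Therefore $T_k\to T$, and $T\le C$. In view of \eqref{Sigma} and of the translation invariance of $T$, this is the upper bound in \eqref{mainFD}.

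\medskip\noindent\emph{The lower bound.} It is enough to prove it for one choice of the origin. We choose it so that each half-space $\{x_i>0\}$ carries a mass $\frac12$, and we normalize again by $\Sigma=1$. Evaluating \eqref{step} at $\hat\tau_k$ and using \eqref{late} and \eqref{match}, we find
\[
T_k-T_{k-1}\ge c\,2^{-k\nu}\,s_{k-1}^{2\alpha}\,A_k^{-\gamma}-C\,2^{-\omega k}\,.
\]
We sum over $k>n$ and use $T_n\ge0$. Since $2\,\alpha=1+\gamma$, H\"older's inequality and \eqref{Ak} give
\[
\Big(\sum_{k\ge n}2^{-k\nu}s_k\Big)^{2\alpha}\le\Big(\sum_{k\ge n}2^{-k\nu}s_k^{2\alpha}A_{k+1}^{-\gamma}\Big)\Big(\sum_{k\ge n}2^{-k\nu}A_{k+1}\Big)^\gamma\le C\,\big(T+2^{-\omega n}\big)\,.
\]
Fix $n=n(d,m)\ge1$ such that the term $C\,2^{-\omega n}$ is at most $2^{-2\alpha-1}$. If $\sum_{k\ge n}2^{-k\nu}s_k\ge\frac12$, then $T\ge c$.

Otherwise $\sum_{k<n}2^{-k\theta}r_k^p\ge\frac12$, so that $r_n\ge c_0$ for some $c_0=c_0(d,m)>0$. Apply Lemma~\ref{Lem:Conc} with $\varrho=c_0/(1+\sqrt d)$ and $\beta=2^{-n}$. If $T<T_*$, some ball of radius $\varrho$ carries a mass larger than $1-2^{-n}\ge\frac12$. It meets every coordinate hyperplane, so it lies in $B_{c_0}\subset B_{r_n}$. This contradicts $\mu(r_n)=2^{-n}$. Hence $T\ge c$ in both cases, which proves \eqref{mainFD}. In particular, $\delta<\tau_0$.

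\medskip\noindent\emph{Optimality of the bound $\delta<\tau_0$.} Take a radial datum with mass $1-\eta$ in the ball of radius $\eta^{\theta/p}$ and mass $\eta$ in $\{1<|x|<2\}$. Then $\tau_0\ge c\,\eta^{p/2}$, while $T\le C\,\eta^\theta$ by \eqref{mainFD}. Since $\theta-\frac p2=\frac d2\,(1-m)\,\nu>0$, we get $\delta/\tau_0\to1$ as $\eta\to0$.\qed

\section{The porous medium case}\label{Sec3}

From now on $m>1$, so that $p>2$ and $\B$ is supported in $\overline{B_b}$. By \eqref{S},
\begin{equation}\label{Tint}
S(\tau)=\frac{p-2}{K_*}\int_{-\infty}^{\log R(\tau)}e^{pt}\,\F[u(t,\cdot)]\,dt\,.
\end{equation}
For a probability density $u$, we shall use the two standard bounds
\begin{equation}\label{CK}
f\ge V_+\,u\,,\qquad\|u-\B\|_{\mathrm L^1}^2\le C\,\F[u]\,.
\end{equation}
The first one is immediate. The second one is a Csisz\'ar--Kullback inequality. To prove it, note that $\|u-\B\|_{\mathrm L^1}=2\int(\B-u)_+$, that $f\ge c\,\B^{m-2}(\B-u)^2$ where $u<\B$, and that $\B^{2-m}\in\mathrm L^1(B_b)$, and apply the Cauchy--Schwarz inequality.

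\subsection{The moment conditions are necessary}

The integral of a convex function of quadratic growth against $v(\tau,\cdot)$ is nondecreasing in $\tau$. By \eqref{CK},
\[
\F[u]\ge\frac1{2\,R^2}\int\big(|x|^2-b^2R^2\big)_+\,v(\tau)\ge\frac1{2\,R^2}\int\big(|x|^2-b^2R^2\big)_+\,v_0\,.
\]
Inserting this into \eqref{Tint}, where $e^{pt}\,dt=R^{p-1}\,dR$, we obtain
\begin{equation}\label{lowerPM}
T\ge\frac{b^{2-p}}{p\,K_*}\int|x|^p\,v_0\,.
\end{equation}
The first condition in \eqref{cond} is therefore necessary, and the lower bound in \eqref{mainPM} holds.

In the rest of the section we assume that this moment is finite and, by scaling, equal to $1$. The function $u(t,\cdot)$ is the value at time $\alpha$ of the solution with datum $e^{dt}\,v_0(e^t\,\cdot)$. Hence \eqref{moments} gives
\begin{equation}\label{pmoment}
\int|y|^p\,u(t,y)\,dy\le C\qquad\forall\,t\ge0\,.
\end{equation}
For the same reason, $u(t,\cdot)$ is bounded and H\"older continuous, uniformly in $t$ and $v_0$. In particular $\F[u(0,\cdot)]\le C$, so that $\F\le C\,e^{-2t}$ for $t\ge0$. By \eqref{CK} and interpolation,
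\begin{equation}\label{unif}
\|u(t,\cdot)-\B\|_\infty\le C\,e^{-ct}\qquad\forall\,t\ge0\,.
\end{equation}

Let $H$ be a homogeneous harmonic polynomial of degree $\ell\in[1,p/2]$, and let $h:=\int H\,v_0$. This moment is conserved by \eqref{eq} and $\int H\,\B=0$, so that $\int H\,(u-\B)=h\,e^{-\ell t}$. Consequently
\[
|h|\,e^{-\ell t}\le C_H\,\|u-\B\|_{\mathrm L^1}+C_H\,\Big(\int_{|y|>2b}u\Big)^{1/2}\Big(\int|y|^p\,u\Big)^{1/2}\,.
\]
By \eqref{CK} and \eqref{pmoment},
\begin{equation}\label{lowerH}
\F[u(t,\cdot)]\ge c_H\,h^2\,e^{-2\ell t}\qquad\forall\,t\ge0\,.
\end{equation}
Since $2\,\ell\le p$, \eqref{Tint} shows that $T=+\infty$ unless $h=0$.

\subsection{Polynomial modes}

The operator $\mathcal L$ is diagonalizable on polynomials, with the eigenvalues found in \cite{S1}. Indeed, polynomials are spanned by the products $|y|^{2k}H$, where $k\ge0$ and $H$ is harmonic and homogeneous of some degree $\ell\ge0$. A direct computation shows that $(\mathcal L-\lambda_{\ell k})\,(|y|^{2k}H)$ vanishes if $k=0$ and is a multiple of $|y|^{2k-2}H$ if $k\ge1$, where
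\[
\lambda_{\ell k}:=\ell+2\,k+(m-1)\,k\,(2\,k+2\,\ell+d-2)\,.
\]
As $\lambda_{\ell k}$ is strictly increasing in $k$, there is a basis $(Q_j)_{j\ge1}$ of the space of polynomials with $\mathcal LQ_j=\lambda_j\,Q_j$. We call $j$ \emph{slow} if $2\,\lambda_j\le p$, and \emph{fast} otherwise. Since $\lambda_{\ell k}\ge p$ for $k\ge1$, a slow $Q_j$ is harmonic and homogeneous of degree $\lambda_j\le p/2$.

Fix a smooth function $0\le\chi\le1$, supported in $B_{3b}$ and equal to $1$ on $B_{2b}$, and let
\[
a_j[u]:=\int\chi\,Q_j\,(u-\B)\,.
\]
The function $(\mathcal L-\lambda_j)(\chi\,Q_j)$ is bounded and supported in $\{|y|\ge2\,b\}$, where $|u-\B|=u\le C\,f$. Along the flow, \eqref{identity} therefore gives
\begin{equation}\label{modes}
\Big|\frac{da_j}{dt}+\lambda_j\,a_j\Big|\le C_j\,\F\,.
\end{equation}

\subsection{An improved entropy -- entropy production inequality}

\begin{lemma}\label{Lem:EEP}
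For any $K>0$ there is an integer $N=N(d,m,K)$ such that every probability density $u$ with finite second moment and $\|u-\B\|_\infty\le1/N$ satisfies
\[
K\,\F[u]\le\J[u]+N\int_{|y|>b+1/N}|y|^2\,u+N\sum_{j\le N}a_j[u]^2\,.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence $u_n\to\B$ in $\mathrm L^\infty$ with $F_n:=\F[u_n]>0$ and
\[
\J[u_n]\le K\,F_n\,,\qquad\int_{|y|>b+\eta}|y|^2\,u_n=o(F_n)\,,\qquad a_j[u_n]^2=o(F_n)
\]
for each $\eta>0$ and each $j$. Fix $\eta\in(0,b/4)$. We estimate the entropy density $f_n$ in three regions.

\smallskip\noindent\emph{The exterior.} On $\{|y|>b+\eta\}$ we have $f_n\le C\,|y|^2\,u_n$. This region contributes $o(F_n)$.

\smallskip\noindent\emph{The interior.} On $B_{b-\eta}$ and for large $n$, $u_n$ is bounded from above and from below. There $f_n$, $\xi_n^2$ and $(u_n-\B)^2$ are comparable, with constants depending on $\eta$. Hence $\xi_n/\sqrt{F_n}$ is bounded in $\mathrm H^1(B_{b-\eta})$. The function $w_n:=(u_n-\B)/\sqrt{F_n}$ is the product of $\xi_n/\sqrt{F_n}$ by a factor converging uniformly to $\B^{2-m}/m$, so $(w_n)$ is relatively compact in $\mathrm L^2(B_{b-\eta})$.

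On the other hand, $(\chi\,w_n)$ is bounded in $\mathrm L^1$ by \eqref{CK}, and all its polynomial moments tend to $0$. By the Weierstrass theorem, it tends to $0$ weakly in the sense of measures. Thus $w_n\to0$ in $\mathrm L^2(B_{b-\eta})$, and this region also contributes $o(F_n)$.

\smallskip\noindent\emph{The boundary layer.} We use a nonlinear analogue of the proof of Hardy's inequality. Let
\[
\Phi:=\xi\,u^m-\frac m{2\,m-1}\,\big(u^{2m-1}-\B^{2m-1}\big)\,.
\]
At fixed $y$, the functions $f$, $\Phi$ and $u\,\xi^2$ of the variable $u$ vanish at $u=\B$. Their derivatives are $\xi$, $m\,u^{m-1}\xi$ and $(\xi+2\,m\,u^{m-1})\,\xi$, and $\xi$ has a constant sign between $\B$ and $u$. Since $\B^{m-1}\le|V|$, it follows that
\begin{equation}\label{pointwise}
|\Phi|+u\,\xi^2\le C\,\big(u^{m-1}+|V|\big)\,f\,.
\end{equation}
Moreover $\Phi$ is a $C^1$ function of $(u^m,y)$, and $u^m\in\mathrm H^1_{\rm loc}$ if $u$ is bounded and $\J[u]$ is finite. The chain rule and $\nabla\B^m=-y\,\B$ give
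\[
\nabla\Phi=\xi\,\nabla u^m+(u^m-\B^m)\,y=\xi\,(\nabla u^m+y\,u)-f\,y\,.
\]
Let $0\le\zeta\le1$ be equal to $1$ where $\big||y|-b\big|\le\eta$ and to $0$ where $\big||y|-b\big|\ge2\,\eta$, with $|\nabla\zeta|\le2/\eta$. Testing the last identity with $\zeta\,y$, we get
\[
\int\zeta\,|y|^2\,f=\int\zeta\,\xi\;y\cdot(\nabla u^m+y\,u)+\int\Phi\,\big(d\,\zeta+y\cdot\nabla\zeta\big)\,.
\]
For large $n$, we have $u_n^{m-1}+|V|\le C\,\eta$ on the support of $\zeta$. By \eqref{pointwise} and the Cauchy--Schwarz inequality,
\[
\int_{||y|-b|\le\eta}f_n\le C\,\sqrt{\eta\,F_n\,\J[u_n]}+C\,\eta\,F_n+C\int_{||y|-b|>\eta}f_n\,.
\]

Altogether, $F_n\le C\,\big(\sqrt{K\eta}+\eta\big)\,F_n+o(F_n)$ with $C$ independent of $\eta$. This is a contradiction if $\eta$ is small.
\end{proof}

\subsection{Control of the tails}

The tail term in Lemma~\ref{Lem:EEP} is handled by a modified moment of order $p$. With $\kappa:=\min\{1,p-2\}$, let
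\[
\phi:=\big(|y|^\kappa-b^\kappa\big)_+^{p/\kappa}\,,\qquad\psi:=y\cdot\nabla\phi-p\,\phi=p\,b^\kappa\,\big(|y|^\kappa-b^\kappa\big)_+^{p/\kappa-1}\,,
\]
and set $\mathcal M:=\int\phi\,u$ and $\mathcal T:=\int\psi\,u$. Both are at most $C$ for $t\ge0$, by \eqref{pmoment}. The function $\psi$ grows like $|y|^{p-\kappa}$, and $p-\kappa\ge\max\{2,p/2\}$. Hence, for each $\eta>0$,
\begin{equation}\label{tailT}
\int_{|y|>b+\eta}\big(|y|^2+|y|^{p/2}\big)\,u\le C_\eta\,\mathcal T\,.
\end{equation}
Since $p/\kappa\ge3$, $\phi$ is of class $C^2$ and $|\Delta\phi|\le C\,(V_++\psi)$. If $\|u-\B\|_\infty\le\sigma$, then $u\le\sigma$ on the support of $\phi$, and by \eqref{CK},
\begin{equation}\label{M}
\frac{d\mathcal M}{dt}+p\,\mathcal M=-\,\mathcal T+\int u^m\,\Delta\phi\le-\,\mathcal T+C\,\sigma^{m-1}\,(\F+\mathcal T)\,.
\end{equation}

\subsection{Proof of Theorem~\ref{Thm:Main}\,(ii) and rates of divergence}\label{Sec:End}

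For a slow index $j$, we have $\int Q_j\,(u-\B)=h_j\,e^{-\lambda_jt}$. Here $h_j=0$ if $Q_j$ is constant, and $h_j=\int Q_j\,v_0$ otherwise. By \eqref{tailT}, $|a_j|\le|h_j|\,e^{-\lambda_jt}+C\,\mathcal T$. Since $\mathcal T\le C$ for $t\ge0$, we get
\[
\sum_{j\ \rm slow}a_j^2\le2\,\mathsf h(t)+C\,\mathcal T\qquad\text{with}\qquad\mathsf h(t):=\sum_{j\ \rm slow}h_j^2\,e^{-2\lambda_jt}\,.
\]

Let $N$ be given by Lemma~\ref{Lem:EEP} for $K=p+2$, and let $\mathcal A$ be the sum of the $a_j^2$ over the fast indices $j\le N$. Let $\sigma\in(0,1/N)$. By \eqref{unif}, $\|u-\B\|_\infty\le\sigma$ for all $t\ge t_1$, where $t_1=t_1(d,m,\sigma)\ge0$. For such times, \eqref{diss}, Lemma~\ref{Lem:EEP} and \eqref{tailT} give
\[
\frac{d\F}{dt}+p\,\F\le-\,2\,\F+C_1\,(\mathcal T+\mathcal A+\mathsf h)\,.
\]
By \eqref{modes} and $|a_j|\le C_j\,\sigma$, we also have
\[
\frac{d\mathcal A}{dt}+p\,\mathcal A\le-\,c_1\,\mathcal A+C\,\sigma\,\F\,.
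\]
The constants $C_1$ and $c_1>0$ do not depend on $\sigma$. Set
\[
\mathcal G:=\F+\Lambda\,(\mathcal M+\mathcal A)\qquad\text{with}\qquad\Lambda:=C_1\max\{2,1/c_1\}\,.
\]
We add the last two inequalities to \eqref{M} with these weights, and then fix $\sigma=\sigma(d,m)$ small enough to absorb the terms in $\sigma$ and $\sigma^{m-1}$. This yields
\[
\frac{d\mathcal G}{dt}+p\,\mathcal G\le-\,\F+C_1\,\mathsf h\qquad\forall\,t\ge t_1\,.
\]
At $t=t_1$, both $\mathcal G$ and $S$ are at most $C$. Multiplying by $e^{pt}$, integrating and using \eqref{Tint} and $\mathcal G\ge0$, we obtain
\begin{equation}\label{upperPM}
S(\tau)\le C+C\int_0^{\log R(\tau)}e^{pt}\,\mathsf h(t)\,dt\qquad\forall\,\tau\ge\alpha\,.
\end{equation}
Under Condition \eqref{cond}, $\mathsf h\equiv0$ and so $T\le C$. After undoing the normalization, this is the upper bound in \eqref{mainPM}. With \eqref{lowerPM} and \eqref{lowerH}, it completes the proof of Theorem~\ref{Thm:Main}.\qed

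\medskip Assume finally that $\int|x|^p\,v_0$ is finite but that \eqref{cond} fails. Let $\ell\in[1,p/2]$ be the lowest positive degree of a nonzero harmonic moment of $v_0$. Then \eqref{lowerH} and \eqref{upperPM} give matching bounds on $S$. In particular $S=o(\tau)$, so that $\Theta(\tau)-\tau\sim S(\tau)$ by \eqref{Theta}. For large $\tau$, $\Theta(\tau)-\tau$ therefore lies between two positive multiples, depending on $v_0$, of
\[
\tau^{1-2\ell/p}\quad\text{if}\quad2\,\ell<p\,,\qquad\qquad\log\tau\quad\text{if}\quad2\,\ell=p\,.
\]

\section{Conclusion}

The time $\tau_0$ read from the initial second moment does not in general give the order of magnitude of the shift $\tau_0-\delta$ observed at large times. For fast diffusion, the shift is governed by the tail functional in \eqref{mainFD} and may be an arbitrarily small fraction of $\tau_0$. For the porous medium equation, it is governed by the moment of order $2+d\,(m-1)$. In that case there are exactly two obstructions to the expansion \eqref{delay}: the divergence of this moment, and a nonzero harmonic moment of positive degree at most $1+\frac d2\,(m-1)$. Estimates \eqref{mainFD} and \eqref{mainPM} are sharp in their dependence on the initial datum. We have not determined their best constants, and the upper constant in \eqref{mainPM} comes from a compactness argument.

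\begin{thebibliography}{99}\small

\bibitem{Ang} S.~Angenent, Large time asymptotics for the porous media equation, in \emph{Nonlinear Diffusion Equations and Their Equilibrium States I}, Springer, 1988, 21--34.

\bibitem{AB} D.G.~Aronson and P.~B\'enilan, R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$, \emph{C. R. Acad. Sci. Paris S\'er. A-B} \textbf{288} (1979), A103--A105.

\bibitem{AuB} G.~Auchmuty and D.~Bao, Harnack-type inequalities for evolution equations, \emph{Proc. Amer. Math. Soc.} \textbf{122} (1994), 117--129.

\bibitem{BBDGV} A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo and J.L.~V\'azquez, Asymptotics of the fast diffusion equation via entropy estimates, \emph{Arch. Ration. Mech. Anal.} \textbf{191} (2009), 347--385.

\bibitem{BDGV} M.~Bonforte, J.~Dolbeault, G.~Grillo and J.L.~V\'azquez, Sharp rates of decay of solutions to the nonlinear fast diffusion equation via functional inequalities, \emph{Proc. Natl. Acad. Sci. USA} \textbf{107} (2010), 16459--16464.

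\bibitem{BS} M.~Bonforte and N.~Simonov, Fine properties of solutions to the Cauchy problem for a fast diffusion equation with Caffarelli--Kohn--Nirenberg weights, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} \textbf{40} (2023), 1--59.

\bibitem{BV} M.~Bonforte and J.L.~V\'azquez, Global positivity estimates and Harnack inequalities for the fast diffusion equation, \emph{J. Funct. Anal.} \textbf{240} (2006), 399--428.

\bibitem{CT} J.A.~Carrillo and G.~Toscani, Asymptotic $\mathrm L^1$-decay of solutions of the porous medium equation to self-similarity, \emph{Indiana Univ. Math. J.} \textbf{49} (2000), 113--142.

\bibitem{CV} J.A.~Carrillo and J.L.~V\'azquez, Fine asymptotics for fast diffusion equations, \emph{Comm. Partial Differential Equations} \textbf{28} (2003), 1023--1056.

\bibitem{DD} M.~Del~Pino and J.~Dolbeault, Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions, \emph{J. Math. Pures Appl.} \textbf{81} (2002), 847--875.

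\bibitem{DKM} J.~Denzler, H.~Koch and R.J.~McCann, Higher-order time asymptotics of fast diffusion in Euclidean space: a dynamical systems approach, \emph{Mem. Amer. Math. Soc.} \textbf{234} (2015), no.~1101.

\bibitem{DM} J.~Denzler and R.J.~McCann, Fast diffusion to self-similarity: complete spectrum, long-time asymptotics, and numerology, \emph{Arch. Ration. Mech. Anal.} \textbf{175} (2005), 301--342.

\bibitem{DT1} J.~Dolbeault and G.~Toscani, Best matching Barenblatt profiles are delayed, \emph{J. Phys. A} \textbf{48} (2015), 065206; arXiv:1408.6781.

\bibitem{DT2} J.~Dolbeault and G.~Toscani, Nonlinear diffusions: extremal properties of Barenblatt profiles, best matching and delays, \emph{Nonlinear Anal.} \textbf{138} (2016), 31--43; arXiv:1501.03646.

\bibitem{HP} M.A.~Herrero and M.~Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, \emph{Trans. Amer. Math. Soc.} \textbf{291} (1985), 145--158.

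\bibitem{KKV} C.~Kienzler, H.~Koch and J.L.~V\'azquez, Flatness implies smoothness for solutions of the porous medium equation, \emph{Calc. Var. Partial Differential Equations} \textbf{57} (2018); arXiv:1609.09048.

\bibitem{KM} Y.J.~Kim and R.J.~McCann, Potential theory and optimal convergence rates in fast nonlinear diffusion, \emph{J. Math. Pures Appl.} \textbf{86} (2006), 42--67.

\bibitem{Otto} F.~Otto, The geometry of dissipative evolution equations: the porous medium equation, \emph{Comm. Partial Differential Equations} \textbf{26} (2001), 101--174.

\bibitem{S1} C.~Seis, Long-time asymptotics for the porous medium equation: the spectrum of the linearized operator, \emph{J. Differential Equations} \textbf{256} (2014), 1191--1223.

\bibitem{S2} C.~Seis, Invariant manifolds for the porous medium equation, arXiv:1505.06657.

\bibitem{Tos} G.~Toscani, A central limit theorem for solutions of the porous medium equation, \emph{J. Evol. Equ.} \textbf{5} (2005), 185--203.

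\bibitem{V83} J.L.~V\'azquez, Asymptotic behaviour and propagation properties of the one-dimensional flow of gas in a porous medium, \emph{Trans. Amer. Math. Soc.} \textbf{277} (1983), 507--527.

\bibitem{V05} J.L.~V\'azquez, Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations, \emph{Adv. Nonlinear Stud.} \textbf{5} (2005), 87--131.

\bibitem{V06} J.L.~V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford University Press, 2006.

\bibitem{V07} J.L.~V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
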